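# Singular Plancherel measures for hyperbolic 3-manifolds of infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=\mathrm{PSL}(2,\mathbb C)$ and let $\Gamma\subset G$ be a finitely generated torsion-free discrete subgroup. The spectrum of the Laplacian of $\Gamma\backslash\mathbb H^3$ in $(0,1)$ describes the contribution of the complementary series to $L^2(\Gamma\backslash G)$. It is a finite set if $\Gamma$ is geometrically finite. We study its type for degenerate groups isomorphic to the fundamental group of a closed surface of any genus $g\geq2$. For a generic doubly degenerate group, the spectrum is $[0,\infty)$ and it is purely singular continuous on $(0,1)$. For a generic group in the boundary of a Bers slice, the spectrum is again $[0,\infty)$, it is purely singular below $1$ and it is purely absolutely continuous above $1$. In both families, a dense set of groups has pure point spectrum in $(0,1)$, with eigenvalues dense in this interval.

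## 1 Introduction

**1.1** Let $G=\mathrm{PSL}(2,\mathbb C)$, let $X=G/K$ be hyperbolic 3-space and let $\Gamma\subset G$ be a torsion-free discrete subgroup with ordinary set $\Omega\subset\partial X$. We denote by $\Delta\geq0$ the Laplacian of $M_\Gamma=\Gamma\backslash X$. The basic problem of harmonic analysis on $\Gamma\backslash G$ is to describe the Plancherel measure $\kappa$ in
$$L^2(\Gamma\backslash G)\simeq\int^\oplus_{\hat G}N_\pi\hat\otimes V_\pi\,d\kappa(\pi).$$
The spherical representations are parametrised by the eigenvalue $E\geq0$ of $\Delta$, and on them the class of $\kappa$ is the maximal spectral type of $\Delta$. The values $E\geq1$ give the spherical principal series. The values $E\in(0,1)$ give the complementary series, which are all the nontrivial nontempered elements of $\hat G$.

**1.2** For geometrically finite groups, the shape of the answer is known.

- Lax and Phillips [LP] proved that the spectrum of $\Delta$ below $1$ is finite and that, in infinite volume, the rest is absolutely continuous.
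- Bunke and Olbrich [BO1] determined $\kappa$ for convex-cocompact groups in real rank one, with a restriction for the Cayley plane. Becker [Bec] located the cusp forms in their decomposition.
- In the presence of cusps, Eisenstein series and the resolvent were continued meromorphically in [BO2] and [GM]. Li [Li] proved the finiteness of the small spectrum for all spaces of rank one.

**1.3** The aim of this paper is to find out how much of this picture holds for all finitely generated groups. Canary [Ca1] showed that a degenerate end puts $0$ into the spectrum. Epstein [Ep] treated periodic ends by Floquet theory, and there the continuous spectrum is again absolutely continuous. To our knowledge, nothing was known about the spectral type for other degenerate ends. In particular, no finitely generated Kleinian group was known to have singular continuous spectrum or dense point spectrum. Examples in variable curvature, such as [JL], are obtained by perturbing the metric, which is not possible here.

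**1.4** Let $S$ be a closed oriented surface of genus $g\geq2$. Let $AH(S)$ be the space of conjugacy classes of discrete faithful representations $\pi_1(S)\to G$. We consider its two classical families of degenerate groups.

The set $\mathcal D$ of *doubly degenerate* groups consists of those with no parabolic elements and with $\Omega=\varnothing$. For a conformal structure $Y$ on $S$, let $\partial\mathcal B_Y$ be the boundary of the Bers slice, and let $\mathcal D_Y\subset\partial\mathcal B_Y$ consist of the groups without parabolic elements. This is a dense $G_\delta$ subset of $\partial\mathcal B_Y$ [Ber].

Our main result is the following.

**Theorem 4.4.1.**
1. *For $\Gamma$ in a dense $G_\delta$ subset of $\mathcal D$, the spectrum of $\Delta$ is $[0,\infty)$ and it is purely singular continuous on $(0,1)$.*
2. *For $\Gamma$ in a dense $G_\delta$ subset of $\partial\mathcal B_Y$, the spectrum of $\Delta$ is $[0,\infty)$, it is purely singular on $(0,1)$ and it is purely absolutely continuous on $[1,\infty)$.*

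In the first case, every complementary series representation lies in the support of $\kappa$, none occurs discretely, and $\kappa$ is carried there by a Lebesgue null set. So $L^2(\Gamma\backslash G)$ has no decomposition into an absolutely continuous and a discrete part as in [BO1] and [Bec]. The opposite extreme also occurs.

**Theorem 4.2.1.** *In $\mathcal D$ and in $\mathcal D_Y$, there is a dense set of groups for which the spectrum of $\Delta$ is $[0,\infty)$ and is pure point on $(0,1)$.*

For these groups, the complementary series which are direct summands of $L^2(\Gamma\backslash G)$ have a dense set of parameters.

The assertion about $[1,\infty)$ needs no finiteness assumption.

**Theorem A.1.** *If $\Omega\neq\varnothing$, then the spectrum of $\Delta$ contains $[1,\infty)$ and is purely absolutely continuous there.*

**1.5** Let us describe the method. A degenerate end can contain almost isometric copies of manifolds built from regular ideal octahedra. The building blocks are those of Agol [Ag], and the geometric limits are of the kind studied by Kerckhoff–Thurston [KT] and Bonahon–Otal [BoO].

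A chain of blocks carries exactly one propagating wave at each energy $E\in(0,1)$. By unique continuation, the profile of this wave does not fit a chain which is turned in another direction. If the phase of the wave across each chain is close to a multiple of $\pi$, this mismatch produces a spectral gap at $E$ (Proposition 3.3.1).

The pigeonhole principle then gives gaps which contain any finite set of energies and also a fixed fraction of any given measure. This allows us to turn spectral mass into eigenvalues step by step, while preserving the eigenvalues already obtained. Successive periodic approximation is familiar from limit-periodic Schrödinger operators, see for example [Av].

The generic statements follow by the Baire argument of Simon [Si]. To exclude eigenvalues, we adapt Friedlander's argument [Fr] for periodic operators with a reflection symmetry.

**1.6** Two questions remain open. We do not determine the spectral type above $1$ for doubly degenerate groups. In part 2 of Theorem 4.4.1, we do not separate the point spectrum from the singular continuous spectrum.

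## 2 Preparations

### 2.1 Geometric preparations

We collect here the results on Kleinian groups which are used later.

We choose representatives of the points of $AH(S)$ continuously, so that convergence in $AH(S)$ is convergence of homomorphisms. *Geometric convergence* is convergence of closed subgroups of $G$. It provides asymptotically isometric maps between larger and larger balls of the quotient manifolds.

Throughout, $(\mathcal A,\mathcal Y)$ is either $(AH(S),\mathcal D)$ or $(\partial\mathcal B_Y,\mathcal D_Y)$. A *maximal cusp* in $\mathcal A$ is a geometrically finite group in which a pants decomposition is parabolic on each of the two sides, respectively on the side opposite to $Y$. We use the following facts.

- **(K1)** If $\Gamma_n\to\Gamma$ in $AH(S)$ and $\Gamma$ has no parabolic elements, then $\Gamma_n\to\Gamma$ geometrically ([Th], [AC], [Ca2]).
- **(K2)** For $\Gamma\in AH(S)$, the injectivity radius on the convex core of $M_\Gamma$ is bounded above by a constant depending only on $S$ ([Th], [Ca2]).
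- **(K3)** Every element of $\mathcal Y$ is a limit of maximal cusps in $\mathcal A$. For $\mathcal D_Y$, this is [Mc]. For $\mathcal D$, it is [CCHS], combined with the fact that doubly degenerate groups are limits of quasi-Fuchsian groups [BB].

The groups without parabolic elements form a $G_\delta$ set. By (K1) and (K2), $\mathcal D$ is closed in this set. Hence $\mathcal Y$ is a Baire space.

Let $\Gamma$ be a maximal cusp. The thrice-punctured spheres in the boundary of its convex core are totally geodesic. The *core* $C(\Gamma)$ is obtained from $M_\Gamma$ by removing the ends which lie beyond them. In the second case, it still contains the end corresponding to $Y$. Its boundary consists of two *sides*, respectively one. Each side is the union of the $2g-2$ pants of a pants decomposition.

**Definition 2.1.1.** An *extension* $C^+$ of $C(\Gamma)$ is obtained by gluing isometrically to each side a hyperbolic manifold of finite volume with totally geodesic boundary, such that:
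1. the interior of $C^+$ is $S\times\mathbb R$ minus finitely many simple closed curves lying in level surfaces, and these curves correspond to cusps of rank two;
2. the parabolic curves of $\Gamma$ are among the removed curves;
3. each side of $C^+$ is again the union of the pants of a pants decomposition.

**Proposition 2.1.2.** *Let $C^+$ be an extension of $C(\Gamma)$. There are maximal cusps $\Gamma_n\to\Gamma$ in $\mathcal A$ in which the parabolic elements of $\Gamma$ become loxodromic. Moreover, there are $(1+\frac1n)$-bi-Lipschitz maps from $C^+$, with its cusps of rank two truncated at depth $n$, onto the complement of a union of tubes in $C(\Gamma_n)$. These maps are isometric on the sides and their lifts converge to the identity.*

*Proof.* This is hyperbolic Dehn filling. Double $C^+$ along its sides. Fill each cusp of rank two of $C^+$ along the meridian plus a large multiple of the level longitude, and fill its mirror image symmetrically. Such a filling amounts to a Dehn twist in a level surface. So it turns the interior of $C^+$ back into $S\times\mathbb R$, and the longitude becomes the core curve of a tube.

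For large multiples, the filled manifold is hyperbolic with unchanged conformal boundary, the holonomies converge, and the metrics are almost isometric away from the filled cusps. See [Th] for finite volume and [BoO], [BB], [Ma] for the geometrically finite case.

By rigidity, the reflection of the filled double is an isometry, so that the pants which it fixes are totally geodesic. As these pants have no moduli, the maps can be made isometric on them. In the second case, we obtain geometrically finite b-groups with invariant side $Y$, and these belong to $\partial\mathcal B_Y$ by [Ab]. It remains to pass to a subsequence. ∎

We call a pants decomposition *standard* if its curves are coloured by $a,b,c$ so that each pair of pants has one boundary curve of each colour. An example has as dual graph a cycle of $2g-2$ vertices with alternately simple and double edges.

**Remark 2.1.3.** Every maximal cusp is a limit of maximal cusps with standard sides. Indeed, by Thurston's hyperbolisation theorem, any two pants decompositions without a common curve are the sides of the core of a maximal cusp in $AH(S)$. Glue such cores to $C(\Gamma)$ and apply Proposition 2.1.2.

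### 2.2 Some definitions and known results

In this section, we introduce a spectral measure and an estimate which can be localised.

Fix a ball $B_0\subset X$. For $M=\Gamma\backslash X$ and a bounded Borel set $I$, let $P_I(x,x')$ be the kernel of the spectral projection of $\Delta$, lifted to $X$. Put
$$\nu_M(I)=\int_{B_0}P_I(x,x)\,dx .$$
The functions in the image of $P_I$ are real analytic. Hence $\nu_M(I)=0$ implies $P_I=0$, so $\nu_M$ is a measure of maximal spectral type.

The Laplace transform of $\nu_M$ is $\int_{B_0}\sum_{\gamma\in\Gamma}k_t(x,\gamma x)\,dx$, where $k_t$ is the heat kernel of $X$. Along a geometrically convergent sequence with discrete limit, the orbits are uniformly separated, so these sums converge. Thus *geometric convergence implies vague convergence of the measures $\nu_M$.*

For $E\in(0,1)$, put
$$q(u,v)=\int\big(\langle\nabla u,\nabla\bar v\rangle-Eu\bar v\big),\qquad q(u)=q(u,u).$$
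We denote the norms of $H^1$ and of its dual by $\|\cdot\|_1$ and $\|\cdot\|_{-1}$. Consider the estimate
$$\|u\|_1\leq A\Big(\|(\Delta-E)u\|_{-1}+\sum_{i=1}^m|(u,\varphi_i)|\Big).\tag{2.1}$$
We shall use the following standard facts.

- **(E1)** If $E$ is not in the essential spectrum and has multiplicity $m\geq0$, then (2.1) holds with compactly supported $\varphi_i$. Conversely, (2.1) implies that the spectral projection of $(E-\frac1{2A},E+\frac1{2A})$ has rank at most $m$.
- **(E2)** If $u$ is supported in a cusp or in a tube, then $\int|\nabla u|^2\geq\int|u|^2$. Far out in a convex-cocompact end, this holds up to a factor close to $1$. So (2.1) holds with $m=0$ for such $u$.
- **(E3)** If $0\leq\chi\leq1$ and $|\nabla\chi|\leq\varepsilon\leq1$, then
$$\|(\Delta-E)(\chi u)\|_{-1}\leq2\|(\Delta-E)u\|_{-1}+2\varepsilon\|u\|_1.$$
A $(1+\varepsilon)$-bi-Lipschitz change of metric changes $q(u,v)$ by $O(\varepsilon)\|u\|_1\|v\|_1$.

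By (E3), estimates of the form (2.1) can be transported by almost isometric maps. They can also be added up with a slowly varying finite partition of unity.

## 3 The octahedral case

### 3.1 The block and its small eigenvalues

We define the building block and show that it has no spectrum in $(0,1)$.

Let $O$ be the regular ideal octahedron. Colour its faces black and white in checkerboard fashion, and let $B$ be the double of $O$ along the white faces. Its boundary consists of four totally geodesic thrice-punctured spheres $P_1,\dots,P_4$. It has six cusps $c_{ij}$ of rank one, where $c_{ij}$ meets $P_i$ and $P_j$.

The group $S_4\times\langle w\rangle$ acts isometrically on $B$. Here $S_4$ permutes the $P_i$ and $w$ exchanges the two copies of $O$. The stabiliser of $P_1$ induces all isometries of $P_1$.

We call $P_1\cup P_2$ the *bottom* and $P_3\cup P_4$ the *top*. Topologically, $B$ is the product of a four-punctured sphere with an interval, in which a curve $c_{12}$ in the bottom and a curve $c_{34}$ in the top have become cusps [Ag].

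**Lemma 3.1.1.** *The Dirichlet Laplacian of $B$ has no spectrum in $[0,1)$. The spectrum of the Neumann Laplacian of $B$ in $[0,1)$ consists of the simple eigenvalue $0$.*

*Proof.* Below $1$, both spectra are discrete. We decompose under $w$ and work on $O$.

Suppose first that $u$ vanishes on all black faces or on all white faces. We use Roelcke's horoball argument. Place a vertex of $O$ at $\infty$ in the upper half-space, with height coordinate $y$. Then $O$ lies over a unit square, above four hemispheres of radius $\frac12$, and its centre has height $1/\sqrt2$.

The sector $\{y\geq1/\sqrt2\}$ over the square is contained in $O$. It contains the Voronoi cell of the vertex, which is the region above the unit hemispheres centred at the corners. So the six sectors cover $O$. Opposite sectors have disjoint interiors, so the covering has multiplicity at most $3$. In each sector, $u$ vanishes on two opposite walls, whence $\int|\nabla u|^2\geq\pi^2\int y^2|u|^2\geq\frac{\pi^2}2\int|u|^2$ there. The Rayleigh quotient of $u$ is therefore at least $\pi^2/6>1$.

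It remains to exclude a Neumann eigenfunction $u$ on $O$ with eigenvalue in $(0,1)$. Use the ball model, with vertices $\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3$.

If $u$ is odd in $x_1$, restrict it to $\{x_1\geq0\}$. If $u$ is even in all coordinates and odd under $x_1\leftrightarrow x_2$, restrict it to $\{x_1\geq x_2\geq0,\ x_3\geq0\}$. In both cases, $u$ vanishes on the only face which does not contain $\mathbf e_1$. Place $\mathbf e_1$ at $\infty$. Hardy's inequality $\int|u_y|^2y^{-1}dy\geq\int|u|^2y^{-3}dy$ on vertical lines gives $u=0$.

Hence every such eigenfunction is invariant under all symmetries of $O$. By reflection, it extends to a function which is invariant under the symmetry group of the octahedral tessellation. This group contains a conjugate of $\mathrm{PSL}(2,\mathbb Z[i])$, which has no eigenvalue in $(0,1)$ [EGM, Section 7.6]. The lemma follows. ∎

Fix $E\in(0,1)$. A *solution* on $B$ is a function $u\in H^1(B)$ with $\Delta u=Eu$. By the lemma, the Dirichlet and the Neumann problem are uniquely solvable. Moreover, $q$ is a nondegenerate form on $H^1(B)$ with exactly one negative direction.

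### 3.2 The propagating solutions

We single out two solutions on $B$, and we show that their boundary values are not invariant under all isometries of the pants.

Let $W$ be the group generated by $(12)$, $(34)$ and $w$. The involution $\iota=(13)(24)$ normalises $W$ and exchanges top and bottom. We denote the outward normal derivative by $\partial_n$.

**Proposition 3.2.1.** *There are $\mu>0$ and real $W$-invariant solutions $u_+,u_-$, all depending continuously on $E$, such that $u_\pm\circ\iota=\pm u_\pm$, $q(u_-)=2$, $q(u_+)=-2\mu$ and, on the bottom,*
$$u_+=u_-=:e,\qquad \partial_nu_-=-\mu^{-1}\partial_nu_+=:e^*.$$

*Proof.* Let $V$ be the space of bottom traces of $W$-invariant $\iota$-odd functions in $H^1(B)$. For $f\in V$, let $u_-[f]$ be the odd solution with this trace. Odd functions are orthogonal to the constants, so $q(u_-[f])$ is the square of a Hilbert norm on $V$.

Each $f\in V$ is also the trace of an even function. To see this, choose a bounded $W$-invariant odd function $\chi$ which equals $1$ on the bottom, is constant in the cusps $c_{12}$ and $c_{34}$, and satisfies $|\nabla\chi|=O(y)$ in the other four cusps. A $W$-invariant odd function $u$ has mean zero on the cross-sections of these four cusps. By Poincaré's inequality, $\int y^2|u|^2\leq C\int|\nabla u|^2$ there. Hence $\|\chi u\|_1\leq C\|u\|_1$.

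So there is an even solution $u_+[f]$ with trace $f$, and $q(u_+[f])$ is a bounded form on $V$. It has at most one negative direction. It has at least one, because the constant $1$ is a limit in $H^1(B)$ of compactly supported invariant functions, and solutions minimise $q$ for given trace.

The self-adjoint operator representing this form thus has a unique negative eigenvalue $-\mu$, which is simple and isolated. Let $e$ be a suitably normalised real eigenvector and put $u_\pm=u_\pm[e]$. Testing the eigenvalue equation against compactly supported traces gives the relation between the normal derivatives. Continuity in $E$ follows from perturbation theory. ∎

Write a solution on $B$ as
$$u=\alpha u_++\beta u_-+u^\perp,\qquad q(u^\perp,u_\pm)=0.$$
The span of $u_\pm$ is nondegenerate and contains a negative direction of $q$. Hence
$$q(u^\perp)\geq c\,\|u^\perp\|_1^2\tag{3.1}$$
for some $c>0$. Put
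$$(\xi,\eta)=(\alpha+\beta,\ \beta-\mu\alpha),\qquad(\xi',\eta')=(\alpha-\beta,\ \beta+\mu\alpha).$$
Then $u-u^\perp$ has Cauchy data $(\xi e,\eta e^*)$ on the bottom, and Cauchy data $(\xi'e,-\eta'e^*)\circ\iota$ on the top. Direct computation gives
$$q(u)=\operatorname{Re}(\xi\bar\eta)-\operatorname{Re}(\xi'\bar\eta')+q(u^\perp).\tag{3.2}$$
It also shows that $(\sqrt\mu\,\xi',\eta')$ is obtained from $(\sqrt\mu\,\xi,\eta)$ by a rotation through the angle
$$\theta(E)=2\arctan\sqrt\mu\in(0,\pi).$$

A *chain* of length $L$ consists of $L$ copies of $B$, each the mirror image of the preceding one, glued alternately along the top and along the bottom. We take $L$ even, so that both ends are copies of the bottom. On every second block we use $\iota$ to exchange the roles of top and bottom.

For a solution on a chain, the data $(\xi',\eta')$ of one block are the data $(\xi,\eta)$ of the next. Indeed, $\xi=\frac12q(u,u_--\mu^{-1}u_+)$ is the pairing of the bottom trace of $u$ with $e^*$, and $\eta=\frac12q(u,u_++u_-)$ is the pairing of its normal derivative on the bottom with $e$.

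**Lemma 3.2.2.** *Let $\sigma$ be an isometry of $P_1$ which moves the cusp $c_{12}$. Then $e$ and $e\circ\sigma$ are linearly independent on $P_1$, and so are $e^*$ and $e^*\circ\sigma$.*

*Proof.* On $P_1$, both $e$ and $e^*$ are nonzero and invariant under the stabiliser of $c_{12}$. The stabilisers of two different cusps generate the isometry group of $P_1$. So, if the lemma fails, then $e$ or $e^*$ is invariant under all isometries of $P_1$.

The group generated by $W$ and $\iota$ fixes $u_+$ and is transitive on the $P_i$. It follows that the Dirichlet data or the Neumann data of $u_+$ are $S_4$-invariant. By uniqueness, $u_+$ is $S_4$-invariant.

Now the Cauchy data of $u_-$ on $P_i$ are $\epsilon_i(u_+,-\mu^{-1}\partial_nu_+)$, with signs $\epsilon=(+,+,-,-)$. Those of $u_-\circ(23)$ are given by the same formula with signs $(+,-,+,-)$. The difference of these two solutions has vanishing Cauchy data on $P_1$ and nonzero trace on $P_2$. This contradicts unique continuation. ∎

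**Lemma 3.2.3.** *The spectrum of the doubly infinite chain is $[0,\infty)$.*

*Proof.* Its cusps of rank two contribute $[1,\infty)$. Let $E\in(0,1)$ and $0\neq\chi\in C_c^\infty(\mathbb R)$. Let $v$ be the function which is a combination of $u_\pm$ on each block and has $\xi=\chi(j/R)\cos j\theta$ on the $j$-th mirror. Then $\|v\|_1^2\asymp R$. The jumps of $\eta$ across the mirrors are $O(1/R)$, so $\|(\Delta-E)v\|_{-1}=O(R^{-1/2})$. Hence $E$ is in the spectrum by (E1). ∎

### 3.3 Layers and spectral gaps

We glue chains in alternating directions and obtain gaps at prescribed energies.

Fix a standard pants decomposition. Its curves of colours $b$ and $c$ cut $S$ into $g-1$ four-holed spheres, each containing one curve of colour $a$. An *$a$-layer* of length $L$ consists of one chain of length $L$ for each of these spheres, with $c_{12}$ corresponding to the curve of colour $a$. Both ends of the layer are copies of the given union of pants. Layers of colours $b$ and $c$ are defined in the same way.

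A *stack* is obtained by gluing layers of colours $a,b,c,a,b,c,\dots$ along their ends. Three consecutive layers form a *period*. Gluing a positive number of periods to each side of a core with standard sides gives an extension.

Let $Z_{L,L'}$ be the doubly infinite stack whose layers have length $L$ in one half and length $L'$ in the other. It is a complete hyperbolic manifold, and each of its cusps has rank two and meets a bounded number of layers. The manifold $Z_{L,L}$ is an infinite cyclic cover of a manifold of finite volume.

**Proposition 3.3.1.** *There is a continuous function $\delta\colon(0,1)\to(0,1)$ such that, with*
$$U_L=\{E\in(0,1)\mid\operatorname{dist}(L\theta(E),\pi\mathbb Z)<\delta(E)\},$$
*the spectrum of $Z_{L,L'}$ does not meet $U_L\cap U_{L'}$, for all even $L,L'\geq2$.*

*Proof.* Let $E\in U_L\cap U_{L'}$, with $\delta$ to be chosen. All constants below are locally uniform in $E$ and independent of $L,L'$.

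Let $u$ satisfy $\Delta u=Eu$. We assume either that $u\in L^2(Z_{L,L'})$, or that $L=L'$ and $u$ is a *Bloch solution*. The latter means that $u$ is square-integrable on a period and that translation multiplies it by a number of modulus one. We claim that $u=0$. Sums over blocks will be taken over all blocks in the first case and over one period in the second. In both cases, Green's formula gives
$$\sum_{\text{blocks}}q(u)=0.\tag{3.3}$$

Consider a pair of pants $P$ along which two layers are glued, and the two blocks adjacent to it. Let $(\xi_i,\eta_i)$ be their data at $P$, and let $e_i,e_i^*$ be their profiles on $P$ ($i=1,2$). Put $F=\|u_1^\perp\|_1+\|u_2^\perp\|_1$. As $u$ is smooth across $P$, we have
$$\int_P(\xi_1e_1-\xi_2e_2)h=O(F),\qquad\int_P(\eta_1e_1^*-\eta_2e_2^*)h=O(F)$$
for each fixed $h\in C_c^\infty(P)$. The two layers have different colours, so their distinguished cusps on $P$ are different. By Lemma 3.2.2, we can choose test functions dual to $e_1,e_2$ and test functions dual to $e_1^*,e_2^*$. Thus
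$$|\xi_i|+|\eta_i|\leq CF\qquad(i=1,2).\tag{3.4}$$

Now sum (3.2) along one chain. The first two terms telescope. The data at the two ends differ by a rotation whose angle is within $\delta$ of a multiple of $\pi$. So these terms add up to $O\big(\delta(|\xi|^2+|\eta|^2)\big)$, where $(\xi,\eta)$ are the data at the beginning of the chain. By (3.1), (3.3) and (3.4),
$$0\geq(c-C'\delta)\sum_{\text{blocks}}\|u^\perp\|_1^2.$$
Choose $\delta(E)<c/C'$. Then all $u^\perp$ vanish. By (3.4), all data $(\xi,\eta)$ vanish too. This proves the claim.

The Laplacian of $Z_{L,L}$ is the direct integral of twisted Laplacians on the quotient of finite volume. Their spectra below $1$ are discrete and depend continuously on the twist. So every point of its spectrum in $(0,1)$ carries a Bloch solution, and the case $L=L'$ follows.

In general, a Weyl sequence for $Z_{L,L'}$ escapes into the two periodic halves or into the cusps. By (E2) and (E3), $E$ is therefore not in the essential spectrum. By the claim, it is not an eigenvalue. ∎

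The sets $U_L$ are open. The point of the next lemma is that $p$ does not depend on $F$.

**Lemma 3.3.2.** *For each compact $J\subset(0,1)$, there is $p=p(J)>0$ with the following property. For every finite set $F\subset(0,1)$ and every finite measure $\rho$ on $J$, there are arbitrarily large even $L$ such that $F\subset U_L$ and $\rho(U_L)\geq p\,\rho(J)$.*

*Proof.* Choose an integer $Q>\pi/\min_J\delta$. By compactness of $(\mathbb R/\pi\mathbb Z)^F$, there are even integers $L_1<\dots<L_Q$, with arbitrarily large differences, such that $F\subset U_{L_j-L_i}$ for all $i<j$.

For $E\in J$, two of the $Q$ points $L_i\theta(E)$ have distance at most $\pi/Q$ in $\mathbb R/\pi\mathbb Z$. Hence the sets $U_{L_j-L_i}$ cover $J$, and we can take $p=Q^{-2}$. ∎

## 4 The geometrically infinite case

### 4.1 Changing the tail

We attach periodic tails to a core and control the eigenvalues when a tail is replaced by another one.

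Let $\Gamma\in\mathcal A$ be a maximal cusp with standard sides. Let $N(\Gamma,L)$ be obtained by gluing to each side of $C(\Gamma)$ a half-infinite stack with layers of length $L$. By Proposition 3.3.1, (E2) and (E3), *the spectrum of $N(\Gamma,L)$ in $U_L$ is discrete.*

Let $C_r^+\subset N(\Gamma,L)$ be the extension consisting of the core and the first $r$ periods on each side. Let $\Gamma_{r,n}$ be the maximal cusps which Proposition 2.1.2 associates to $C_r^+$. Their sides are standard. For an even number $L'$, put
$$N_{r,n}=N(\Gamma_{r,n},L').$$
If $r\to\infty$ and $n$ is sufficiently large in terms of $r$, then $\Gamma_{r,n}\to\Gamma$ in $\mathcal A$ and $N_{r,n}\to N(\Gamma,L)$ geometrically.

**Proposition 4.1.1.** *Let $E\in U_L\cap U_{L'}$ have multiplicity $m$ on $N(\Gamma,L)$. There is an open interval $I\ni E$ whose spectral projection on $N_{r,n}$ has rank at most $m$ for all large $r$ and all $n\geq n(r)$.*

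*Proof.* Outside its new tubes, $N_{r,n}$ is almost isometric to $C_r^+$ with the new tails attached. Choose a partition of unity $\chi_1+\chi_2+\chi_3=1$ as follows.

- $\chi_3$ is supported in the Margulis tubes of the filled cusps. It passes from $0$ to $1$ between the depths $n/2$ and $n-1$.
- $\chi_1$ is supported in the core and the first $r-2$ periods.
- $\chi_2$ is supported beyond the first two periods.

We can choose the gradients of size $O(1/r+1/n)$.

The estimate (2.1) holds for $\chi_1u$, with $m$ fixed functions $\varphi_i$, by comparison with $N(\Gamma,L)$. It holds for $\chi_2u$ without any $\varphi_i$, by comparison with $Z_{L,L'}$ and Proposition 3.3.1. The same is true for $\chi_3u$ by (E2). The constants do not depend on $r$ and $n$.

Add the three estimates and absorb the errors from (E3). This gives (2.1) on $N_{r,n}$ with $m$ functions and a uniform constant. The proposition follows from (E1). ∎

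### 4.2 Density of the groups with pure point spectrum

We now change the tail infinitely often.

**Theorem 4.2.1.** *In $\mathcal D$ and in $\mathcal D_Y$, there is a dense set of groups for which the spectrum of $\Delta$ is $[0,\infty)$ and is pure point on $(0,1)$.*

*Proof.* Let $\mathcal U\subset\mathcal A$ be an open set which meets $\mathcal Y$. By (K3) and Remark 2.1.3, it contains a maximal cusp $\Gamma_0$ with standard sides. Let $(J_k)$ be a sequence of intervals in which each $[\frac1j,1-\frac1j]$, $j\geq3$, occurs infinitely often.

*The induction.* We construct maximal cusps $\Gamma_k$, even integers $L_k$, and finite sets $F_k\subset U_{L_k}$ of eigenvalues of $N_k=N(\Gamma_k,L_k)$. Write
$$\nu_k=\nu_{N_k},\qquad w_k=\nu_k(F_k).$$
We start with $L_0=2$ and $F_0=\varnothing$.

Suppose that stage $k$ is given. Apply Lemma 3.3.2 to $F_k$ and to the restriction of $\nu_k$ to $J_k\smallsetminus F_k$. We obtain $L_{k+1}>k$ such that $F_k\subset U_{L_{k+1}}$ and
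$$\nu_k(U_{L_{k+1}})\geq w_k+p(J_k)\,\nu_k(J_k\smallsetminus F_k).$$
Around the points $E\in F_k$, choose disjoint open intervals $I_E\subset U_{L_{k+1}}$ as in Proposition 4.1.1. Let $N_{k+1}=N_{r,n}$ be formed from $\Gamma_k$, $L=L_k$ and $L'=L_{k+1}$. By that proposition and by vague convergence, we have the following for $r$ and then $n$ sufficiently large.

(a) The eigenvalues of $N_{k+1}$ in $I_E$ have total multiplicity at most that of $E$ on $N_k$. We call them the *successors* of $E$.

(b) $\sum_{E\in F_k}\max\{0,\ \nu_k(\{E\})-\nu_{k+1}(I_E)\}\leq2^{-k}$.

(c) $\nu_{k+1}(U_{L_{k+1}})>\nu_k(U_{L_{k+1}})-2^{-k}$.

The measure $\nu_{k+1}$ is atomic on $U_{L_{k+1}}$. So there is a finite set $F_{k+1}\subset U_{L_{k+1}}$ of eigenvalues which contains all successors and satisfies
$$w_{k+1}\geq w_k+p(J_k)\,\nu_k(J_k\smallsetminus F_k)-2^{-k}.\tag{4.1}$$

*The limit group.* At each step, $\Gamma_{k+1}$ can be taken arbitrarily close to $\Gamma_k$. Moreover, an arbitrarily large compact subset of $N_k$ embeds into $C(\Gamma_{k+1})$ with arbitrarily small distortion. Enumerate the nontrivial elements of $\pi_1(S)$. We can then also arrange the following.

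1. The groups $\Gamma_k$ converge to some $\Gamma\in\mathcal U$.
2. Those among the first $k$ elements of $\pi_1(S)$ which are loxodromic in $\Gamma_k$ are loxodromic in $\Gamma$.
3. The distance from the base point to the sides of $C(\Gamma_k)$ tends to infinity.
4. A compact subset of $N_k$, prescribed at stage $k$, embeds with distortion at most $1+\frac1{k+1}$ into all later cores, at bounded distance from the base point.

A parabolic element of $\Gamma_k$ is loxodromic in $\Gamma_{k+1}$. So $\Gamma$ has no parabolic elements, by 2. By (K1) and 3, $N_k\to M_\Gamma$ geometrically. In the case $\mathcal Y=\mathcal D$, the injectivity radius of $M_\Gamma$ is bounded by (K2) and 3, so that $\Omega=\varnothing$. Thus $\Gamma\in\mathcal Y\cap\mathcal U$ in both cases.

Since $L_k\to\infty$, we can use 4 to ensure that $M_\Gamma$ contains asymptotically isometric copies of all compact subsets of the infinite chain. By Lemma 3.2.3, its spectrum is $[0,\infty)$.

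*The limit measure.* The measures $\nu_k$ converge vaguely to $\nu=\nu_{M_\Gamma}$. In particular, $(w_k)$ is bounded. By (4.1), it has a limit $w$, and
$$\sum_kp(J_k)\,\nu_k(J_k\smallsetminus F_k)<\infty.$$
Fix $J=[\frac1j,1-\frac1j]$. Along a subsequence, $\nu_l(J\smallsetminus F_l)\to0$ and $\nu_l|_{F_l}$ converges to a measure $\omega$ on $[0,1]$ of mass $w$. Then $\nu=\omega$ on the interior of $J$.

Fix $k$ and let $m_k$ be the total multiplicity of $F_k$. By (a) and (b), the iterated successors of $F_k$ at stage $l>k$ form a subset of $F_l$ with at most $m_k$ points and with $\nu_l$-mass at least $w_k-2^{1-k}$. Passing to the limit, some set of at most $m_k$ points has $\omega$-mass at least $w_k-2^{1-k}$.

As $k\to\infty$, this lower bound tends to $w$. Hence $\omega$ is atomic. As $j$ is arbitrary, the theorem follows. ∎

### 4.3 Absence of eigenvalues

We show that a generic doubly degenerate group has no eigenvalue in $(0,1)$.

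Let $C$ be the core of a maximal cusp in $AH(S)$. Let $N$ be the complete manifold obtained by reflecting $C$ repeatedly in its two sides. The images of the sides are called *mirrors*. Let $\tau$ be the translation of $N$ by two copies of $C$. The quotient of $N$ by $\tau$ is the double of $C$.

**Proposition 4.3.1.** *The manifold $N$ has no eigenvalue in $(0,1)$.*

*Proof.* Suppose that $E\in(0,1)$ is an eigenvalue. By the Floquet decomposition and complex conjugation, there is a set of $\vartheta\in(0,\pi)$ of positive measure for which there exists a nonzero solution $u_\vartheta$ with $u_\vartheta\circ\tau=e^{i\vartheta}u_\vartheta$ which is in $H^1$ on each copy of $C$.

Let $u=u_\vartheta$ and $v=u_{\vartheta'}$ with $\vartheta\neq\vartheta'$. Let $\Sigma$ be a mirror and let $\partial$ be the normal derivative in the direction of $\tau$. By Green's formula, $\int_\Sigma(u\,\partial\bar v-\bar v\,\partial u)$ does not depend on $\Sigma$. Translation multiplies it by $e^{i(\vartheta-\vartheta')}\neq1$, so it vanishes.

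The reflection of $v$ in $\Sigma$ has multiplier $e^{-i\vartheta'}$, and $e^{i(\vartheta+\vartheta')}\neq1$. The same argument therefore gives $\int_\Sigma(u\,\partial\bar v+\bar v\,\partial u)=0$. Hence $\int_\Sigma\bar v\,\partial u=0$ on every mirror. So the functions $u_\vartheta|_C$ are pairwise orthogonal for the form $q$ on $H^1(C)$.

They are linearly independent, by unique continuation and because they are eigenvectors of $\tau$ with distinct eigenvalues. The Neumann spectrum of $C$ is discrete below $1$, so the subspaces on which $q\leq0$ have bounded dimension. Thus $q(u_\vartheta)\leq0$ for only finitely many $\vartheta$.

Normalise the others by $q(u_\vartheta)=1$. Then $q(u_\vartheta-u_{\vartheta'})=2$, so they form an uncountable separated subset of the separable space $H^1(C)$. This is a contradiction. ∎

**Corollary 4.3.2.** *The groups without eigenvalues in $(0,1)$ form a dense $G_\delta$ subset of $\mathcal D$.*

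*Proof.* Consider the set of $\Gamma\in\mathcal D$ for which $\nu_{M_\Gamma}$ has no atom of mass at least $\frac1j$ in $[\frac1j,1-\frac1j]$. It is open, by (K1) and vague convergence. It suffices to show that it is dense.

Let $\mathcal U\subset AH(S)$ be an open set which meets $\mathcal D$. By (K3), it contains a maximal cusp $\Gamma_0$. Let $C$ be its core. The double of $C$ has finite volume and is homeomorphic to $S\times S^1$ minus finitely many level curves.

Fill all its cusps along slopes as in Proposition 2.1.2. By Thurston's Dehn filling theorem, we obtain a sequence of closed hyperbolic manifolds which fibre over the circle with fibre $S$. Their fibre groups belong to $\mathcal D$ and converge to $\Gamma_0$ in $AH(S)$. The corresponding infinite cyclic covers converge geometrically to $N$. Since $\nu_N$ has no atoms in $(0,1)$, almost all of these groups belong to $\mathcal U$ and to the set under consideration. ∎

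### 4.4 The main theorem

**Theorem 4.4.1.**
1. *For $\Gamma$ in a dense $G_\delta$ subset of $\mathcal D$, the spectrum of $\Delta$ is $[0,\infty)$ and it is purely singular continuous on $(0,1)$.*
2. *For $\Gamma$ in a dense $G_\delta$ subset of $\partial\mathcal B_Y$, the spectrum of $\Delta$ is $[0,\infty)$, it is purely singular on $(0,1)$ and it is purely absolutely continuous on $[1,\infty)$.*

*Proof.* We argue as in [Si]. By (K1), the measure $\nu=\nu_{M_\Gamma}$ depends vaguely continuously on $\Gamma\in\mathcal Y$.

It is singular on $(0,1)$ if and only if, for every $j$, there is $f\in C_c((0,1),[0,1])$ with $\int f\,d\nu<\frac1j$ and $\int f\,dE>1-\frac1j$. Its support is $[0,\infty)$ if and only if it charges every open interval in $(0,\infty)$ with rational end points. Both properties are thus countable intersections of open conditions. By Theorem 4.2.1, they hold on a dense $G_\delta$ subset of $\mathcal Y$.

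The first assertion now follows from Corollary 4.3.2 and Baire's theorem. The second follows from Theorem A.1, because $\mathcal D_Y$ is a dense $G_\delta$ subset of $\partial\mathcal B_Y$ and its elements have nonempty ordinary set. ∎

## A A result of independent interest about groups with nonempty ordinary set

Here $\Gamma\subset G$ is any torsion-free discrete subgroup.

**Theorem A.1.** *If $\Omega\neq\varnothing$, then the spectrum of $\Delta$ contains $[1,\infty)$ and is purely absolutely continuous there.*

**Remark A.2.** For geometrically finite groups, this is due to Lax and Phillips [LP]. The uniqueness step in the proof is of the kind established in general by van den Ban and Schlichtkrull [BS].

*Proof.* We use coordinates $(z,y)\in\mathbb C\times(0,\infty)$ on $X$. After conjugation, the half-ball $\{|z|^2+y^2<1\}$ embeds into $M_\Gamma$. Let $D$ be the unit disc. As the half-ball contains arbitrarily large hyperbolic balls, the spectrum contains $[1,\infty)$.

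The expansion in generalised eigenfunctions provides a measure $\rho$ of maximal spectral type and a measurable family of nonzero eigenfunctions $u_E$ such that
$$\int\Big|\int fu_E\Big|^2d\rho(E)\leq\|f\|^2\qquad(f\in C_c^\infty(M_\Gamma)).\tag{A.1}$$
The integral $\int e^{-E}|u_E(x)|^2d\rho(E)$ is bounded by the heat kernel on the diagonal, which grows at most exponentially. Hence, for almost all $E$, the lift of $u_E$ to $X$ grows at most exponentially.

Write $E=1+r^2$ and $s=1+ir$ with $r\geq0$. By [Le], $u_E$ is the Poisson transform of a distribution $T$ on $\partial X$:
$$u_E(z,y)=\int\Big(\frac{y}{y^2+|z-\zeta|^2}\Big)^sT(\zeta)\,d\zeta.$$
For $\psi\in C_c^\infty(D)$ and $r>0$, this gives the usual expansion
$$\int u_E(z,y)\psi(z)\,dz=a_E(\psi)\,y^{1-ir}+b_E(\psi)\,y^{1+ir}+O(y^2)\qquad(y\to0).\tag{A.2}$$
For $r=0$, the two leading terms are $a_E(\psi)\,y\log y$ and $b_E(\psi)\,y$. In both cases, $a_E$ is a nonzero multiple of $T$, and off the support of $T$ we have $b_E(z)=\int|z-\zeta|^{-2s}T(\zeta)\,d\zeta$.

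*The distributions $a_E$ and $b_E$ cannot both vanish on $D$.* Suppose that they do. After an inversion, $T$ has compact support in $\mathbb C$, and for large $|z|$
$$0=\int|z-\zeta|^{-2s}T(\zeta)\,d\zeta=|z|^{-2s}\sum_{j,k\geq0}\frac{(s)_j(s)_k}{j!\,k!}\,z^{-j}\bar z^{-k}\int\zeta^j\bar\zeta^k\,T(\zeta)\,d\zeta.$$
So all moments of $T$ vanish, and $u_E=0$. This is a contradiction.

If $u_1$ were square-integrable, then the left-hand side of (A.2) would be square-integrable near $0$ with respect to $y^{-3}dy$. Both coefficients would vanish. Hence $1$ is not an eigenvalue.

For $\chi\in C_c^\infty(\mathbb R)$ and large $t$, the function $f_t(z,y)=\psi(z)\,y\,\chi(t+\log y)$ is supported in the half-ball. It has norm $\|\psi\|_2\|\chi\|_2$. By (A.2),
$$\int f_tu_E=a_E(\psi)e^{irt}\hat\chi(r)+b_E(\psi)e^{-irt}\hat\chi(-r)+o(1)\qquad(t\to\infty).$$
Insert this into (A.1), average over $t\in[R,2R]$ and let $R\to\infty$. By Fatou's lemma,
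$$\int_{E>1}\Big(|a_E(\psi)|^2|\hat\chi(r)|^2+|b_E(\psi)|^2|\hat\chi(-r)|^2\Big)d\rho(E)\leq\|\psi\|_2^2\,\|\chi\|_2^2.$$
Take $\chi(t)=h^{1/2}e^{\pm ir_0t}\chi_0(ht)$, where $|\hat\chi_0|\geq1$ on $[-1,1]$. It follows that the measure $(|a_E(\psi)|^2+|b_E(\psi)|^2)\,d\rho(E)$ gives mass $O(h)$ to every $r$-interval of length $2h$. So it is absolutely continuous.

Let $\psi$ run through a countable dense subset of $C_c^\infty(D)$. For $\rho$-almost every $E>1$, one of these densities is positive. Hence $\rho$ is absolutely continuous on $(1,\infty)$. ∎

## Bibliography

[Ab] W. Abikoff, On boundaries of Teichmüller spaces and on Kleinian groups III, *Acta Math.* 134 (1975).

[Ag] I. Agol, Small 3-manifolds of large genus, *Geom. Dedicata* 102 (2003).

[AC] J. Anderson, R. Canary, Cores of hyperbolic 3-manifolds and limits of Kleinian groups, *Amer. J. Math.* 118 (1996).

[Av] A. Avila, On the spectrum and Lyapunov exponent of limit periodic Schrödinger operators, *Comm. Math. Phys.* 288 (2009).

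[BS] E. van den Ban, H. Schlichtkrull, Local boundary data of eigenfunctions on a Riemannian symmetric space, *Invent. Math.* 98 (1989).

[Bec] G. Becker, *Cusp forms for locally symmetric spaces of infinite volume*, thesis, Luxembourg, 2017, arXiv:1711.11272.

[Ber] L. Bers, On boundaries of Teichmüller spaces and on Kleinian groups I, *Ann. of Math.* 91 (1970).

[BoO] F. Bonahon, J.-P. Otal, Variétés hyperboliques à géodésiques arbitrairement courtes, *Bull. London Math. Soc.* 20 (1988).

[BB] J. Brock, K. Bromberg, On the density of geometrically finite Kleinian groups, *Acta Math.* 192 (2004).

[BO1] U. Bunke, M. Olbrich, The spectrum of Kleinian manifolds, *J. Funct. Anal.* 172 (2000).

[BO2] U. Bunke, M. Olbrich, Scattering theory for geometrically finite groups, arXiv:math/9904137.

[Ca1] R. Canary, On the Laplacian and the geometry of hyperbolic 3-manifolds, *J. Differential Geom.* 36 (1992).

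[Ca2] R. Canary, A covering theorem for hyperbolic 3-manifolds and its applications, *Topology* 35 (1996).

[CCHS] R. Canary, M. Culler, S. Hersonsky, P. Shalen, Approximation by maximal cusps in boundaries of deformation spaces of Kleinian groups, *J. Differential Geom.* 64 (2003).

[EGM] J. Elstrodt, F. Grunewald, J. Mennicke, *Groups acting on hyperbolic space*, Springer, 1998.

[Ep] C. Epstein, The spectral theory of geometrically periodic hyperbolic 3-manifolds, *Mem. Amer. Math. Soc.* 58 (1985).

[Fr] L. Friedlander, On the spectrum of a class of second order periodic elliptic differential operators, *Comm. Math. Phys.* 229 (2002).

[GM] C. Guillarmou, R. Mazzeo, Resolvent of the Laplacian on geometrically finite hyperbolic manifolds, *Invent. Math.* 187 (2012).

[JL] S. Jitomirskaya, W. Liu, Noncompact complete Riemannian manifolds with singular continuous spectrum embedded into the essential spectrum of the Laplacian, I. The hyperbolic case, arXiv:1908.03808.

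[KT] S. Kerckhoff, W. Thurston, Non-continuity of the action of the modular group at Bers' boundary of Teichmüller space, *Invent. Math.* 100 (1990).

[LP] P. Lax, R. Phillips, The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces, *J. Funct. Anal.* 46 (1982); Translation representations for automorphic solutions of the wave equation in non-Euclidean spaces I–III, *Comm. Pure Appl. Math.* 37 (1984), 38 (1985).

[Le] J. Lewis, Eigenfunctions on symmetric spaces with distribution-valued boundary forms, *J. Funct. Anal.* 29 (1978).

[Li] J. Li, Finiteness of small eigenvalues of geometrically finite rank one locally symmetric manifolds, arXiv:1811.06357.

[Ma] A. Magid, Deformation spaces of Kleinian surface groups are not locally connected, *Geom. Topol.* 16 (2012).

[Mc] C. McMullen, Cusps are dense, *Ann. of Math.* 133 (1991).

[Si] B. Simon, Operators with singular continuous spectrum: I. General operators, *Ann. of Math.* 141 (1995).

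[Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1978–1981.
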